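# Vertex Decomposability of Random Complexes and Chordality of Their Duals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vertex decomposability of a simplicial complex implies both its shellability and the chordality of its dual clutter. We determine how often it holds. In every dimension $d\ge2$, the random complex $Y_d(n,p)$ has a sharp threshold for vertex decomposability, given by a $\lfloor d/2\rfloor$-fold iterated logarithm. The threshold is $\kappa/\log_{(d/2)}n$ for even $d$, where $\kappa\approx0.413$, and $\big(\zeta(3)/\log_{((d-1)/2)}n\big)^{1/2}$ for odd $d$. For uniformly random complexes, vertex decomposability is lost at dimension $2\log^*n+O(1)$. From there up to dimension $\frac12\log_2 n$, almost all complexes are shellable and have a chordal dual, and almost none are vertex decomposable. We also prove that duals of simplicial polytopes are chordal, and deduce Simon's conjecture for polytopes.

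## 1. Introduction

Throughout, $K$ is a field and $S=K[x_1,\dots,x_n]$. Fröberg [9] showed that the quadratic squarefree monomial ideals of $S$ with a linear resolution correspond to chordal graphs. Seeking a version in higher degrees, Bigdeli, Yazdan Pour and Zaare-Nahandi [3] defined chordal clutters and proved that they give linear resolutions over every field.

Nikseresht [14] proved that a clutter is chordal whenever its dual complex is vertex decomposable in the sense of Provan and Billera [16], and studied whether a shellable dual is enough. Benedetti and Bolognini [2] showed that it is not. Simon's conjecture, that skeleta of simplices are extendably shellable, has a parallel history. Its conclusion holds for vertex decomposable complexes [7], but Bolognini and Sentinelli [5] recently disproved it in general (see also [15]). Vertex decomposability is therefore the main general source of positive results on both problems. This raises two questions. How large a share of the shellable complexes does it account for? Which other complexes have chordal duals?

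We answer the first question in the Linial–Meshulam model $Y_d(n,p)$. There, homological connectivity appears at $p=d\log n/n$ [11, 13], and simple connectivity of $Y_2(n,p)$ appears at $p=n^{-1/2+o(1)}$ [1]. To our knowledge, the threshold for vertex decomposability was not known for any $d\geq 2$. We show that for $d=2,3,4,5,6,\dots$ it is
$$\frac{\kappa}{\log n},\quad \sqrt{\frac{\zeta(3)}{\log n}},\quad \frac{\kappa}{\log\log n},\quad \sqrt{\frac{\zeta(3)}{\log\log n}},\quad\frac{\kappa}{\log\log\log n},\ \dots$$
and that these constants are sharp.

Section 2 fixes the notation. In Section 3 we establish these thresholds (Theorem 3.7) and locate the critical dimension for $p=1/2$ (Theorem 3.8). In Section 4 we turn to the second question. We show that shellability and chordality already hold at polynomially small densities, and that every simplicial polytope has a chordal dual (Theorem 4.4). We do not determine the threshold for shellability.

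## 2. Preliminaries and notation

**Algebraic background.** For $F\subseteq[n]$ put $x_F=\prod_{i\in F}x_i$. An order $x_{F_1},\dots,x_{F_t}$ of the minimal generators of a squarefree monomial ideal has *linear quotients* if, for all $j<i$, there are $l\in F_j\setminus F_i$ and $k<i$ with $F_k\setminus F_i=\{l\}$. When the $F_i$ have equal size, this says that their complements form a *shelling*.

**Clutters.** A *$c$-uniform clutter* $\mathcal C$ on $[n]$ is a family of $c$-subsets, called *circuits*. The remaining $c$-subsets form $\overline{\mathcal C}$, and $I(\overline{\mathcal C})=\langle x_F\mid F\in\overline{\mathcal C}\rangle$. A *clique* is a set all of whose $c$-subsets are circuits.

A *maximal subcircuit* is a $(c-1)$-subset $e$ of a circuit. It is *simplicial* if $N[e]=e\cup\{v\mid e\cup\{v\}\in\mathcal C\}$ is a clique. To *delete* $e$ is to remove all circuits containing it. The clutter is *chordal* if successive deletions of simplicial maximal subcircuits remove every circuit.

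The *dual* of $\mathcal C$ is the complex with facets $[n]\setminus F$ for $F\in\overline{\mathcal C}$. We also call $\mathcal C$ the dual of this complex.

**Simplicial complexes.** A pure complex $\Delta$ is *vertex decomposable* if it is a simplex, or if it has a vertex $v$ such that $\Delta-v$ is pure of dimension $\dim\Delta$ and both $\Delta-v$ and $\operatorname{link}_\Delta v$ are vertex decomposable. All links of a vertex decomposable complex are vertex decomposable [16]. A graph with at least two vertices is pure of dimension one and vertex decomposable exactly when it is connected.

**Random complexes.** The complex $Y_d(m,p)$ on $[m]$ contains every set of size at most $d$, and contains each $(d+1)$-set independently with probability $p$. Whenever we call such a complex vertex decomposable or shellable, we include the requirement that it be pure of dimension $d$. For $m\ge d+1$ put
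$$P_d(m)=\Pr\big[Y_d(m,p)\text{ is vertex decomposable}\big],\qquad f_d(m)=-\log P_d(m),\qquad F_d=\sup_m f_d(m).$$
Logarithms are natural unless a base is shown. We write $\log_{(s)}$ for the $s$-fold iterated logarithm, and $\log^*n$ for the least $s$ with $\log_{(s)}n\le1$. *With high probability* means with probability tending to $1$ as $n\to\infty$.

Put $\rho=-\log(1-p)$ and
$$\varphi(t)=-\log(1-e^{-t}),\qquad \psi(t)=t\varphi(t),\qquad \Psi(x)=\int_0^x\psi(t)\,dt,\qquad \kappa=\max_{x>0}\frac{\Psi(x)}{x}.$$
The function $\varphi$ is decreasing. With $\psi(0)=0$, the function $\psi$ is uniformly continuous on $[0,\infty)$ and decays exponentially. Expanding $\varphi(t)=\sum_{j\ge1}e^{-jt}/j$ gives $\Psi(\infty)=\zeta(3)$. Numerically, $\kappa\approx0.413$.

We need the following estimates for graphs. The comparison with directed graphs in the proof is taken from Biskup, Chayes and Smith [4].

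**Lemma 2.1.** *Let $m\ge2$ and $u=\varphi((m-1)\rho)$.*

1. *$(m-1)u\le f_1(m)\le (m-1)u+\log m$.*
2. *Conditioned on $i\ge1$ given vertices forming a clique, $Y_1(m,p)$ is connected with probability at most $e^{-(m-i)u}$.*
3. *$1-P_1(m)\le 2me^{-pm/2}$.*

*Proof.* Fix a set $R$ of $i$ vertices. Let $D$ be the random digraph on $[m]$ in which each arc appears independently with probability $p$. A search for the vertices that can reach $R$ examines each pair at most once, in one direction only. Hence the probability that all vertices reach $R$ is the same in $D$ as in $Y_1(m,p)$.

In $D$ this event requires an outgoing arc at every vertex outside $R$, which has probability $e^{-(m-i)u}$. This proves (2) and the first inequality of (1).

Now take $i=1$, condition on these outgoing arcs existing, and choose one uniformly at each vertex outside $R$. By Cayley's formula, the chosen arcs form a tree directed towards $R$ with probability $m^{m-2}/(m-1)^{m-1}\ge1/m$. This completes (1).

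Finally, a disconnected graph has a component with $s\le m/2$ vertices. So $1-P_1(m)\le\sum_{s\ge1}(me^{-pm/2})^s$, which implies (3). ∎

## 3. The threshold for vertex decomposability

Let $d\ge2$ and $Y=Y_d(m,p)$. Call a sequence $v_1,\dots,v_k$ of distinct vertices *admissible* if, for each $j$ with $d+1\le j\le k$, the link of $v_j$ in the subcomplex induced on $\{v_1,\dots,v_j\}$ is vertex decomposable. For a fixed sequence, this link is a copy of $Y_{d-1}(j-1,p)$. Different values of $j$ involve disjoint families of $(d+1)$-sets, so the links are independent. A fixed sequence is therefore admissible with probability $e^{-g_d(k)}$, where
$$g_d(k)=\sum_{j=d}^{k-1}f_{d-1}(j).$$

**Lemma 3.1.** *The complex $Y$ is vertex decomposable if and only if some ordering of all its vertices is admissible. This property is preserved by adding $d$-faces. For $d+1\le k\le m$,*
$$g_d(k)-k\log m\ \le\ f_d(m)\ \le\ g_d(m).\tag{1}$$

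*Proof.* If $m=d+1$, both conditions say that $Y$ is a simplex. Let $m>d+1$, so that $Y$ is not a simplex. If $Y-v$ is pure of dimension $d$ and $\operatorname{link}_Yv$ is pure of dimension $d-1$, then $Y$ is pure. The first claim now follows from the definition by induction on $m$.

The second claim follows by induction on $d$, starting from connectivity of graphs.

Testing one fixed ordering gives the upper bound in (1). For the lower bound, an admissible ordering begins with an admissible sequence of length $k$, and there are at most $m^k$ candidates for it. ∎

**Example 3.2.** Let $d=2$ and $m=4$, and suppose that the triangles of $Y$ are $123$, $124$ and $134$. The ordering $1,2,3,4$ is admissible, because the relevant links are the edge $12$ and the path with edges $12,13$. If $134$ is removed, then $3$ is isolated in the link of $4$, and $Y$ is no longer pure.

The iterated logarithms come from using (1) twice. Say that $L(d,a)$ holds if $a\ge10$, $e^{a/2}\ge d+3$, and $f_d(m)\ge8a$ for all integers $m\in[e^{a/2},e^a]$.

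**Lemma 3.3.** *Assume $L(d,a)$ and put $k=\lfloor e^a/4\rfloor$. Then $f_{d+2}(m)\ge k^2$ whenever $2k\le m\le e^k$. In particular, $L(d+2,k)$ holds.*

*Proof.* At least $k/2$ integers lie in $[e^{a/2},k-1]$, so $g_{d+1}(k)\ge4ka$. For $k\le j\le2k$ we have $\log j\le a$, and (1) gives $f_{d+1}(j)\ge3ka$. Hence $g_{d+2}(2k)\ge3k^2a$. For $2k\le m\le e^k$, a second use of (1) gives $f_{d+2}(m)\ge3k^2a-2k^2\ge k^2$. The last assertion follows from $k\ge10$ and $e^{k/2}\ge2k\ge d+5$. ∎

For the opposite direction we use a second moment argument. Fix a sequence $v_1,\dots,v_k$ and let $A$ be the event that it is admissible. For $T\subseteq[k]$ put
$$R(T)=\frac{\Pr\big[A\ \big|\ \text{all $(d+1)$-subsets of }\{v_j\mid j\in T\}\text{ are faces}\big]}{\Pr[A]}.$$
Let $\lambda_d$ be the least $\lambda\ge0$ such that $R(T)\le(ke^{\lambda})^{|T|}$ for all $k$ and $T$.

**Lemma 3.4.** *We have $\lambda_d\le F_{d-1}$ for all $d\ge 2$. Moreover, $\lambda_2\le(\kappa+o(1))/p$ as $p\to0$.*

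*Proof.* The conditioning keeps the links independent, and it affects the $j$th link only if $j\in T$. Each such link contributes to $R(T)$ a factor of at most $1/P_{d-1}(j-1)\le e^{F_{d-1}}$.

Now let $d=2$ and $j\in T$, and put $i=|T\cap[j-1]|$. The $j$th link is a graph on $j-1$ vertices, in which the conditioning makes $i$ vertices a clique. Its factor is $1$ if $i\le1$. Otherwise, by Lemma 2.1 and since $\varphi$ decreases, the factor is at most
$$k\exp\big((i-1)\varphi((j-2)\rho)\big)\le k\exp\big(\psi((i-1)\rho)/\rho\big).$$
As $j$ runs through $T$, the number $i$ takes each of the values $0,\dots,s-1$ once, where $s=|T|$. By uniform continuity of $\psi$,
$$\frac1s\sum_{l=1}^{s}\psi(l\rho)\le\frac{\Psi(s\rho)}{s\rho}+o(1)\le\kappa+o(1)$$
uniformly in $s\ge 1$. Since $\rho\sim p$, the claim follows. ∎

**Lemma 3.5.** *If $k\ge d+1$ and $m\ge3k^4e^{\lambda_d}$, then*
$$1-P_d(m)\le2^{-k}+m\sup_{j\ge k}\big(1-P_{d-1}(j)\big).$$

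*Proof.* Put $b=\lceil2k^2e^{\lambda_d}\rceil$ and take $k$ disjoint blocks of $b$ vertices. Let $X$ count the admissible sequences of length $k$ whose $j$th entry lies in the $j$th block for every $j$.

Suppose that two such sequences agree exactly in the positions $T$. The only $(d+1)$-sets relevant to both lie within their common vertices. Admissibility is preserved by adding faces, so both are admissible with probability at most $\Pr[A]^2R(T)$. Thus
$$\frac{\mathbb E X^2}{(\mathbb EX)^2}\le\sum_{T\subseteq[k]}b^{-|T|}R(T)\le\Big(1+\frac{ke^{\lambda_d}}b\Big)^k\le e^{1/2}<2,$$
and $\Pr[X>0]\ge1/2$ by the Cauchy–Schwarz inequality. As $m\ge k^2b$, we can run this experiment on $k$ disjoint vertex sets. So an admissible sequence of length $k$ exists with probability at least $1-2^{-k}$.

When one exists, let $\alpha$ be the lexicographically first, and append the other vertices in increasing order. We bound the probability that an appended vertex $w$ violates admissibility. Let $\alpha_w$ be the lexicographically first admissible sequence of length $k$ avoiding $w$, if there is one. Let $U_w$ consist of its entries together with all vertices smaller than $w$. If $w$ is not in $\alpha$, then $\alpha=\alpha_w$, and $U_w$ is the set of predecessors of $w$.

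The set $U_w$ has at least $k$ elements and is determined by the faces not containing $w$. Given those faces, the link of $w$ on $U_w$ is a copy of $Y_{d-1}(|U_w|,p)$. It fails to be vertex decomposable with probability at most $\sup_{j\ge k}(1-P_{d-1}(j))$. Summing over $w$ and applying Lemma 3.1 finishes the proof. ∎

For $\theta>0$ define
$$a_1(\theta)=\tfrac32\log\tfrac1p,\qquad a_2(\theta)=\frac{\theta\kappa}{p},\qquad a_3(\theta)=\frac{\theta\zeta(3)}{p^2},\qquad a_{d+2}(\theta)=e^{a_d(\theta)}\quad(d\ge2).$$
We use two immediate facts about these functions, for fixed $d\ge2$ and fixed $\theta,\theta'$ as $p\to0$. First, $a_{d-1}(\theta')=o(a_d(\theta))$. Second, if $\theta'>\theta$, then $a_d(\theta')/a_d(\theta)$ equals $\theta'/\theta$ for $d\le3$ and tends to infinity for $d\ge4$.

**Lemma 3.6.** *Fix $d\ge2$ and $\theta>0$. The following hold for all sufficiently small $p$.*

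1. *If $\theta<1$, then $L(d,a_d(\theta))$ holds.*
2. *If $\theta>1$, then $F_d\le a_{d+1}(\theta)$.*
3. *If $\theta>1$, then $1-P_d(m)\le\exp(-m^\eta)$ whenever $\log m\ge a_d(\theta)$, where $\eta>0$ depends only on $d$ and $\theta$.*

*Proof.* (1) Fix $\theta'$ with $\theta<\theta'<1$. For fixed $x>0$ and $k=\lceil x/p\rceil$, Lemma 2.1 gives
$$g_2(k)\ge\frac1\rho\sum_{l=1}^{k-2}\psi(l\rho)=\frac{\Psi(x)+o(1)}{p^2}.\tag{2}$$

For $d=2$, choose $x$ with $\Psi(x)=\kappa x$. If $k\le m\le e^{a_2(\theta)}$, then inequalities (1) and (2) give
$$f_2(m)\ge(1-\theta-o(1))\frac{\kappa x}{p^2}\ge8a_2(\theta).$$

For $d=3$, choose $x$ with $\Psi(x)>\theta'\zeta(3)$, and put $k'=\lfloor p^{-2}\rfloor$. By the same two inequalities, $f_2(j)\ge(\Psi(x)-o(1))/p^2$ uniformly for $k\le j\le k'$. Since $k=o(k')$, it follows that $g_3(k')\ge k'a_3(\theta')$. For $k'\le m\le e^{a_3(\theta)}$ we obtain
$$f_3(m)\ge k'\big(a_3(\theta')-a_3(\theta)\big)\ge8a_3(\theta).$$
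In both cases the range of $m$ contains the required interval.

For $d\ge4$, induction gives $L(d-2,a_{d-2}(\theta'))$. Apply Lemma 3.3, where now $k=\lfloor a_d(\theta')/4\rfloor$. For small $p$ we have $k\ge a_d(\theta)$ and $\log(2k)\le a_{d-2}(\theta')\le a_d(\theta)/2$. Hence $L(d,a_d(\theta))$ holds.

(2) and (3) We prove these together by induction on $d$. Statement (3) also holds for $d=1$, with $\eta=1/4$. Indeed, $m\ge p^{-3/2}$ implies $pm\ge m^{1/3}$, and Lemma 2.1(3) applies.

Let $d\ge2$ and fix $1<\theta_1<\theta$. By Lemma 3.1, $F_d\le\sum_jf_{d-1}(j)$. By statement (3) in dimension $d-1$, the terms with $\log j\ge a_{d-1}(\theta_1)$ sum to $o(1)$. For $d=2$, Lemma 2.1 now yields
$$F_2\le\frac1\rho\sum_{l\ge1}\psi(l\rho)+O\big(p^{-3/2}\log\tfrac1p\big)=\frac{\zeta(3)+o(1)}{p^2}.$$
For $d\ge3$, statement (2) in dimension $d-1$ yields
$$F_d\le e^{a_{d-1}(\theta_1)}a_d(\theta_1)+1\le e^{a_{d-1}(\theta)}=a_{d+1}(\theta),$$
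because $\log a_d(\theta_1)=o(a_{d-1}(\theta_1))$. This proves (2).

Next, $\lambda_d\le a_d(\theta_1)$ by Lemma 3.4, together with statement (2) in dimension $d-1$ when $d\ge3$. Put $\delta=(1-\theta_1/\theta)/5$. If $\log m\ge a_d(\theta)$, then $e^{\lambda_d}\le m^{1-5\delta}$. So Lemma 3.5 applies with $k=\lfloor m^\delta\rfloor$. Moreover, $\log k\ge a_{d-1}(\theta)$ for small $p$. If $\eta'$ is the exponent for dimension $d-1$, we conclude that
$$1-P_d(m)\le2^{-k}+m\exp(-k^{\eta'})\le\exp(-m^{\delta\eta'/2}).\qquad∎$$

We can now prove the main result.

**Theorem 3.7.** *Fix $d\ge2$ and $0<\varepsilon<1$, and put*
$$p_d(n)=\begin{cases}\kappa/\log_{(d/2)}n&\text{if $d$ is even},\\[3pt] \sqrt{\zeta(3)/\log_{((d-1)/2)}n}&\text{if $d$ is odd}.\end{cases}$$
*If $p\ge(1+\varepsilon)p_d(n)$, then with high probability $Y_d(n,p)$ is vertex decomposable. If $p\le(1-\varepsilon)p_d(n)$, then with high probability it is not.*

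*Proof.* The property is monotone by Lemma 3.1, so we may assume that $p=(1\pm\varepsilon)p_d(n)$. Then $p\to0$ and $\log n=a_d(\theta)$, where $\theta=1\pm\varepsilon$ for even $d$ and $\theta=(1\pm\varepsilon)^2$ for odd $d$. For the plus sign, Lemma 3.6(3) gives $P_d(n)\ge1-\exp(-n^\eta)$. For the minus sign, Lemma 3.6(1) gives $P_d(n)\le n^{-8}$. ∎

Lemmas 3.3 and 3.5 hold for every $d$ and $p$. They therefore also apply to the uniform distribution, with the dimension allowed to grow.

**Theorem 3.8.** *There is a constant $C$ with the following property. If $1\le d\le2\log^*n-C$, then with high probability $Y_d(n,1/2)$ is vertex decomposable. If $2\log^*n+C\le d\le n/2$, then with high probability it is not.*

*Proof.* Let $p=1/2$. Take a large constant $y_1$, and put $y_2=y_1^2$ and $y_{d+1}=e^{4y_{d-1}}$ for $d\ge2$. By induction, $y_d\ge y_{d-1}^2$ and $\log y_d\le y_{d-1}/2$ for $d\ge2$. Put $\eta_d=16^{-d}$. As $y_1$ is large, $y_d\ge2\eta_d^{-2}$ for all $d$. Hence
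$$m^{\eta_d}\ge\tfrac12(\eta_d\log m)^2\ge3\log m\qquad\text{if }\log m\ge3y_d.\tag{3}$$

We claim that $F_d\le y_{d+1}$, and that $1-P_d(m)\le\exp(-m^{\eta_d})$ whenever $\log m\ge3y_d$. For $d=1$ this follows from Lemma 2.1.

Let $d\ge2$. By induction and (3), the values $f_{d-1}(j)$ with $\log j\ge3y_{d-1}$ sum to at most $1$. Therefore
$$F_d\le e^{3y_{d-1}}y_d+1\le y_{d+1}.$$
If $\log m\ge3y_d$, then $e^{\lambda_d}\le m^{1/3}$ by Lemma 3.4. So Lemma 3.5 applies with $k=\lfloor m^{1/8}\rfloor$. We have $\log k\ge3y_{d-1}$ and $k^{\eta_{d-1}}\ge m^{2\eta_d}/2$. Using (3) again,
$$1-P_d(m)\le(m+1)\exp(-m^{2\eta_d}/2)\le\exp(-m^{\eta_d}).$$
This proves the claim.

Since $8y_{d+2}\le e^{8y_d}$, we have $\log^*(e^{3y_d})\le d/2+O(1)$. Thus, for large $C$, the condition $d\le2\log^*n-C$ implies $\log n\ge3y_d$. Then $1-P_d(n)\le n^{-3}$.

For the second assertion we need a starting point for Lemma 3.3. If $m\ge d+3$ and $Y_d(m,1/2)$ is vertex decomposable, then by Lemma 3.1 some set $W$ of $d+3$ vertices induces a pure $d$-complex. After taking complements in $W$, the $d$-faces become the edges of a uniformly random graph on $W$. Purity says that every triple contains an edge.

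A Latin square of order $t=\lfloor(d+3)/3\rfloor\ge d/3$ gives $t^2$ triples in $W$, no two of which share a pair. A union bound over $W$ now gives
$$f_d(m)\ge\frac{d^2}{9}\log\frac87-(d+3)\log m.$$
As $\frac19\log\frac87>\frac1{100}$, property $L(d_0,d_0/100)$ holds for a sufficiently large constant $d_0$.

Put $k_0=d_0/100$ and $k_i=\lfloor e^{k_{i-1}}/4\rfloor$. By Lemma 3.3, for $i\geq 1$,
$$f_{d_0+2i}(m)\ge k_i^2\qquad\text{whenever }2k_i\le m\le e^{k_i}.$$
For large $n$, let $i$ be least with $n\le e^{k_i}$. Then $n\ge4k_i$, and $k_i\to\infty$ with $n$. Also $i\le\log^*n+O(1)$, since $k_j/8\ge e^{k_{j-1}/8}$ for every $j\geq 1$. So for large $C$ our assumption gives $d\ge d_0+2i$.

The link of a fixed set of $d-d_0-2i$ vertices in $Y_d(n,1/2)$ is a copy of $Y_{d_0+2i}(m,1/2)$ with $n/2\le m\le n$. Vertex decomposability passes to links, so $P_d(n)\le e^{-k_i^2}\to0$. ∎

## 4. Chordality without vertex decomposability

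We first show that shellability and chordality appear long before the threshold of Theorem 3.7. The idea of growing a complex from a cone comes from Korándi, Peled and Sudakov [10]. For fixed $d$, the sharp threshold for the filling process in the last paragraph of the proof was found by Lubetzky and Peled [12]. We only need a simple bound that is uniform in $d$.

**Proposition 4.1.** *If $1\le d\le n/2-1$ and $np^{d+1}\ge2(d+2)\log n$, then with high probability $Y=Y_d(n,p)$ is shellable and its dual clutter is chordal.*

*Proof.* For $0\le i\le d$, let $\Lambda_i$ be the link of $\{1,\dots,d-i\}$ in $Y$. For $i\ge1$, put $h_i=d-i+1$ and $W_i=\{h_i+1,\dots,n\}$. Given an $i$-subset $\sigma$ of $W_i$, call $z\in W_i\setminus\sigma$ an *apex* for $\sigma$ if every $(i+1)$-subset of $\sigma\cup\{h_i,z\}$ containing $z$ lies in $\Lambda_i$.

Each of the $n-d-1$ candidates is an apex independently with probability $p^{i+1}$. So some pair $(i,\sigma)$ lacks an apex with probability at most $dn^d\exp(-np^{d+1}/2)=o(1)$. Assume that every pair has one.

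We show by induction that $\Lambda_i$ is pure and shellable. The complex $\Lambda_0$ is a nonempty set of points. For $i\ge1$, begin with a shelling of the cone $h_i*\Lambda_{i-1}$. For each $i$-subset $\sigma$ of $W_i$ not in $\Lambda_{i-1}$, add $\sigma\cup\{z\}$, where $z$ is an apex for $\sigma$. The only new proper face of this facet is $\sigma$, so this is a shelling step. Now all $i$-sets are present, and the remaining facets can be added in any order. Thus $Y=\Lambda_d$ is shellable.

Suppose that a $(d+2)$-set $G$ contains exactly one $(d+1)$-set which is not a face. Then $[n]\setminus G$ lies in exactly one circuit of the dual clutter, and so it is simplicial. Deleting it amounts to adding the missing face. The sets $G=\sigma\cup\{1,z\}$, with $i=d$, let us add all $(d+1)$-sets containing $1$. Any other $(d+1)$-set $F$ can then be added using $G=F\cup\{1\}$. No circuit remains. ∎

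**Corollary 4.2.** *With high probability $Y_d(n,p)$ is shellable, has a chordal dual and is not vertex decomposable, in each of the following cases.*

1. *The dimension $d\ge2$ and the number $\varepsilon\in(0,1)$ are fixed, and $\big(2(d+2)\log n/n\big)^{1/(d+1)}\le p\le(1-\varepsilon)p_d(n)$.*
2. *$p=1/2$ and $2\log^*n+C\le d\le\frac12\log_2n$.*

*In particular, for $d$ as in (2), only a vanishing proportion of the pure shellable $d$-complexes on $[n]$ are vertex decomposable. Likewise, only a vanishing proportion of the chordal $(n-d-1)$-uniform clutters on $[n]$ have a vertex decomposable dual.*

*Proof.* Combine Proposition 4.1 with Theorems 3.7 and 3.8. For $p=1/2$, all families of $(d+1)$-sets are equally likely, which gives the last two assertions. ∎

Boundaries of simplicial polytopes form a second class beyond the reach of [14]. They are shellable [6], but need not be vertex decomposable [8]. To show that their duals are chordal, we adapt the sweeping argument of Wegner [17].

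**Lemma 4.3.** *Let $Q$ be a clique of a $c$-uniform clutter $\mathcal C$, and let $T\subseteq Q$ with $|T|\le c-1$. Suppose that every circuit containing $T$ lies in $Q$. Then successive deletions of simplicial maximal subcircuits can remove exactly the circuits containing $T$.*

*Proof.* Run through the $(c-1-|T|)$-subsets $E$ of $Q\setminus T$ in lexicographic order. Delete $e=T\cup E$ whenever it still lies in a circuit.

At the turn of $E$, let $Q'$ consist of $e$ and the elements of $Q\setminus T$ that exceed all elements of $E$. A circuit $e\cup\{v\}$ with $v\notin Q'$ has already been removed, because replacing $\max E$ by $v$ gives an earlier set. No $c$-subset of $Q'$ has been removed, because $E$ is the first subset of its size in $Q'\setminus T$. Hence $N[e]=Q'$ is a clique. ∎

**Theorem 4.4.** *Let $\Delta$ be the boundary complex of a simplicial $r$-polytope with vertex set $[n]$. Then its dual clutter $\mathcal C$ is chordal. Moreover, every shelling of $\Delta$ extends to a shelling of the $(r-1)$-skeleton of the simplex on $[n]$.*

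*Proof.* Put $c=n-r$. Write the polar polytope, which is simple, as $\{x\in\mathbb R^n_{\ge0}\mid\sum x_iw_i=b\}$ with $w_i,b\in\mathbb R^c$ and $b\neq 0$. A $c$-set $W$ is a circuit of $\mathcal C$ exactly when $b\notin\operatorname{cone}\{w_i\mid i\in W\}$.

Let $H=\{y\mid y\cdot b=-1\}$, an affine space of dimension $c-1$, and let $H_i=\{y\in H\mid y\cdot w_i\ge-\epsilon_i\}$. By Farkas' lemma, for sufficiently small $\epsilon_i>0$ the circuits of $\mathcal C$ are the $c$-sets in the complex
$$\Gamma=\Big\{W\subseteq[n]\ \Big|\ \bigcap_{i\in W}H_i\ne\emptyset\Big\}.$$
Choose the $\epsilon_i$ generically. Then, at each point of $H$, the constraints that hold with equality have linearly independent normals within $H$.

For $W\in\Gamma$, let $y(W)$ be the unique point of least norm in $\bigcap_{i\in W}H_i$. Fix such a point $y$ and put $Q=\{i\mid y\in H_i\}$. The gradient of $|\cdot|^2$ along $H$ at $y$ is a nonnegative combination of the normals of the tight constraints. By independence this combination is unique, and its support $T$ has at most $c-1$ elements. The optimality conditions show that $y(W)=y$ if and only if $T\subseteq W\subseteq Q$.

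These intervals $[T,Q]$ partition $\Gamma$. Remove them in order of decreasing $|y|$, breaking ties arbitrarily. If $W\subseteq W'$, then $|y(W)|\le|y(W')|$, with equality only if $y(W)=y(W')$. So at the turn of $[T,Q]$ all subsets of $Q$ remain, and every remaining set containing $T$ lies in $Q$. By Lemma 4.3, the circuits in this interval can be removed by simplicial deletions. Thus $\mathcal C$ is chordal.

A shelling of $\Delta$ gives an order with linear quotients for $I(\overline{\mathcal C})$. Follow the deletions above. When $e$ is deleted, remove the circuits $F=e\cup\{v\}$ one at a time, appending each $x_F$ to the order. Just before $F$ is removed, the current set $N[e]$ is still a clique. So the support of any earlier generator contains some $l\notin N[e]$. Then $x_{e\cup\{l\}}$ is also an earlier generator, and $(e\cup\{l\})\setminus F=\{l\}$.

We obtain an order with linear quotients on all squarefree monomials of degree $c$. Taking complements gives the required shelling. ∎

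Provan and Billera [16] interpolate between vertex decomposability ($k=0$) and shellability ($k=d$) by $k$-decomposability. Theorem 3.7 and Proposition 4.1 show that, along this hierarchy, the threshold falls from an iterated logarithm to at most a negative power of $n$.

**Question 4.5.** What is the threshold for $k$-decomposability of $Y_d(n,p)$ when $1\le k\le d$? In particular, what is the least $k$ for which it is at most a negative power of $n$?
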